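\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrel{I}}

\title{Least Witnesses for Trace Closures of Star-Connected Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Maarand and Uustalu proved that star-connected regular expressions
  have finite uniform scattering rank and that their reordering
  derivatives give finite automata for their trace closures. We give a
  short, self-contained proof of these results. The main simplification
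  concerns uniform rank. For a word $w$ in the closure, we take the
  equivalent word of the language that is lexicographically least as a
  permutation of the positions of $w$. This one choice serves all
  prefixes of $w$ and all subexpressions at once. It also improves the
  bound on the rank from exponential in the star height to
  $2|\Sigma||E|+1$, which is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

In Mazurkiewicz's model of concurrency \cite{Maz77}, some pairs of
actions are declared independent, and two executions are identified if
they differ only in the order of such actions. A regular expression $E$
then describes the trace closure of its language, which consists of all
words equivalent to a word that matches $E$. The closure need not be
regular. Ochma\'nski \cite{Och85} showed that it is regular when $E$ is
star-connected, that is, when no word iterated by a star falls apart
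into two independent parts.

Maarand and Uustalu \cite{MU19} (see also \cite{Maa20}) obtained automata
for the closure directly from the syntax of $E$, by adapting the
derivatives of Brzozowski \cite{Brz64} and Antimirov \cite{Ant96}. Their
refined Antimirov automaton reads a word $w$ while crossing out letters
in an equivalent word $z$ that matches $E$. It stores one expression for
each gap between the crossed-out blocks. The language has uniform rank
at most $N$ if $z$ can always be chosen so that there are never more
than $N$ blocks. Their results are as follows, except that the linear
bound is new. All terms are defined below.

\begin{theorem}\label{thm:main}
  Let $E$ be a regular expression over an independence alphabet
  $(\Sigma,I)$.
  \begin{enumerate}
  \item If $E$ is star-connected, then its language has uniform rank at
    most $2|\Sigma||E|+1$.
  \item The Antimirov and Brzozowski reordering automata of $E$ accept
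    the trace closure of its language. If $E$ is star-connected, both
    have finite quotients that accept this closure.
  \item For every $N$, the $N$-truncated refined Antimirov automaton of
    $E$ is finite, with no quotienting. It accepts the trace closure if
    the language of $E$ has uniform rank at most $N$.
  \end{enumerate}
\end{theorem}

The difficulty in part~1 is that one word $z$ has to work for all
prefixes of $w$. In \cite{MU19}, $z$ is assembled recursively from
witnesses for subexpressions. At every star, the iterations are then
permuted by a second induction, along $w$, each step of which must
preserve what was achieved for all shorter prefixes. We show that no
construction is needed. If $z$ is simply the least candidate, then an
iteration that is still wholly unread cannot stand immediately before
one that is wholly read, since exchanging them would give a smaller
candidate. It remains to count the partly read iterations.

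Section~\ref{sec:rank} carries this out without any mention of
derivatives. Sections~\ref{sec:deriv} and~\ref{sec:refined} prove parts~2
and~3. There we keep the ideas of \cite{MU19}, but reduce every argument
to a statement about a single letter. We use no result from the
literature.

\section{Preliminaries on Trace Closures}

We fix a finite nonempty alphabet $\Sigma$ and an irreflexive symmetric
relation $I$ on it. Letters related by $I$ are \emph{independent}; all
other pairs are \emph{dependent}. For words or sets of letters, $x \I y$
means that every letter of $x$ is independent of every letter of $y$. We
write $w \sim z$ if $z$ arises from $w$ by repeatedly swapping adjacent
independent letters. The \emph{trace closure} of a language $L$ is
$L^I = \{w \mid \exists z \in L.\ w \sim z\}$.

\emph{Regexps} are given by
$E,F ::= a \mid 0 \mid 1 \mid E+F \mid EF \mid E^*$. We write $\sem{E}$
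for the usual language of $E$ and $|E|$ for the number of nodes of its
syntax tree. We call $E$ \emph{nullable} if $\eps \in \sem{E}$.

\begin{definition}
  A word is \emph{connected} if its letter occurrences cannot be divided
  into two nonempty classes that are independent of each other. A regexp
  is \emph{star-connected} if, for each of its subexpressions $F^*$, all
  words of $\sem{F}$ are connected.
\end{definition}

\begin{definition}[\cite{MU19}]
  A word $z$ \emph{scatters} $(u,v)$ with \emph{degree} $n$ if
  $z = v_0u_1v_1\cdots u_nv_n$, where $u_1,\dots,u_n$ and
  $v_1,\dots,v_{n-1}$ are nonempty, $u \sim u_1\cdots u_n$,
  $v \sim v_0\cdots v_n$, and $v_j \I u_i$ whenever $j<i$. A language $L$
  has \emph{uniform rank} at most $N$ if every $w \in L^I$ has a
  \emph{witness} $z \in L$ that scatters $(u,v)$ with degree at most $N$
  for every split $w=uv$.
\end{definition}

It is convenient to express this with colours. Let $z \sim w$. Number the
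letter occurrences of $w$ from left to right, and give the $k$-th $a$ of
$z$ the number of the $k$-th $a$ of $w$. For a split $w=uv$, colour the
occurrences numbered at most $|u|$ \emph{red} and the others
\emph{blue}. A \emph{red block} of $z$ is a maximal nonempty run of red
occurrences.

\begin{lemma}\label{lem:colour}
  Let $z \sim w = uv$.
  \begin{enumerate}
  \item If an occurrence precedes one with a smaller number in $z$, the
    two are independent. In particular, a blue occurrence is independent
    of all red occurrences to its right.
  \item The word $z$ scatters $(u,v)$ with degree $n$ iff it has exactly
    $n$ red blocks.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. Equal letters are never swapped, so the numbers travel with the
  occurrences along a sequence of swaps from $w$ to $z$. Two occurrences
  that end up in the opposite order were swapped at some point.

  2. Let $u_1,\dots,u_n$ be the red blocks and $v_0,\dots,v_n$ the blue
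  gaps around them. Part~1 gives $v_j \I u_i$ for $j<i$. Keeping only one
  colour in the sequence of swaps gives $u \sim u_1\cdots u_n$ and
  $v \sim v_0\cdots v_n$. Conversely, in any scattering, no $a$ in a
  $v_j$ precedes an $a$ in a $u_i$, because $I$ is irreflexive. So the
  $u_i$ contain the first occurrences of each letter, as many as there
  are in $u$. Thus they are the red blocks.
\end{proof}

\section{Uniform Rank of Star-Connected Languages}\label{sec:rank}

Let $z \sim w = uv$ be coloured as above. For each letter that has a red
occurrence, we \emph{mark} its last red occurrence in $z$. There are at
most $|\Sigma|$ marks. A factor of $z$ always means a factor at a given
position.

\begin{lemma}\label{lem:mark}
  A connected factor of $z$ that contains both colours contains a mark.
\end{lemma}

\begin{proof}
  The factor contains a red $a$ and a blue $b$ that are dependent. By
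  Lemma~\ref{lem:colour}(1), every red $a$ of $z$ precedes this $b$. So
  the last red $a$ lies in the factor.
\end{proof}

\begin{proposition}\label{prop:rank}
  If $E$ is star-connected, then $\sem{E}$ has uniform rank at most
  $2|\Sigma||E|+1$.
\end{proposition}

\begin{proof}
  Let $w \in \sem{E}^I$. Among the words of $\sem{E}$ equivalent to $w$,
  let $z$ be the one whose sequence of occurrence numbers is
  lexicographically least. This choice depends only on $w$.

  Now take any split $w=uv$, and colour and mark $z$. A \emph{descent} is
  a blue occurrence immediately followed by a red one. For a
  subexpression $F$ of $E$, call the factor $y$ of $z=xyx'$ an
  \emph{$F$-factor} if $y \in \sem{F}$ and
  $x\sem{F}x' \subseteq \sem{E}$. We claim that
  \[
    \text{an $F$-factor $y$ with $m$ marks has at most
    $2|F|\max(1,m)$ descents.}
  \]
  This suffices by Lemma~\ref{lem:colour}(2). Indeed, $z$ is an
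  $E$-factor with at most $|\Sigma|$ marks, and every red block except
  possibly the first starts at a descent. We prove the claim by induction
  on $F$.
  \begin{itemize}
  \item Cases $0$, $1$, $a$: There are no descents.
  \item Case $F+G$: The factor $y$ is an $F$-factor or a $G$-factor.
  \item Case $FG$: The factor $y$ is an $F$-factor followed by a
    $G$-factor. Each has at most $m$ marks, and there is at most one
    descent between them.
  \item Case $F^*$: Write $y=y_1\cdots y_n$ with nonempty
    $y_i \in \sem{F}$. Each $y_i$ is a connected $F$-factor.

    Suppose that $y_i$ is all blue and $y_{i+1}$ is all red. Then
    $y_i \I y_{i+1}$ by Lemma~\ref{lem:colour}(1), so exchanging them in
    $z$ gives a word equivalent to $w$. This word is in $\sem{E}$, since
    $y$ is an $F^*$-factor. It is smaller than $z$, since red numbers are
    smaller than blue ones. This is a contradiction.

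    Hence every descent of $y$ lies inside a two-coloured $y_i$ or at one
    of its two ends. Such a $y_i$ has $m_i \ge 1$ marks by
    Lemma~\ref{lem:mark}, so it accounts for at most
    $2|F|m_i+2 \le 2|F^*|m_i$ descents. Finally, $\sum_i m_i \le m$.
    \qedhere
  \end{itemize}
\end{proof}

This proves Theorem~\ref{thm:main}(1). The order of the bound cannot be
improved.

\begin{example}
  Let $\Sigma=\{a,b,p_1,q_1,\dots,p_k,q_k\}$, where the only dependent
  pairs of distinct letters are $\{a,p_i\}$, $\{p_i,q_i\}$ and
  $\{q_i,b\}$. The regexp $E=((p_1q_1+\dots+p_kq_k)(ab)^k)^*$ is
  star-connected, with $|E|=8k$ and $|\Sigma|=2k+2$. For
  $u=p_1a^k\cdots p_ka^k$ and $v=q_1b^k\cdots q_kb^k$, we have
  $uv \sim p_1q_1(ab)^k\cdots p_kq_k(ab)^k \in \sem{E}$. In every word of
  $\sem{E}$ equivalent to $uv$, each of the $k^2$ occurrences of $a$ is
  red and is followed by a blue $b$. So the uniform rank is at least
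  $k^2$.
\end{example}

\section{Reordering Derivatives}\label{sec:deriv}

\subsection{Derivatives along a Letter}

For $X \subseteq \Sigma$, the \emph{restriction} $R_XE$ is $E$ with $0$
substituted for every letter that is dependent on some letter of $X$. We
write $R_a$ for $R_{\{a\}}$. Clearly $R_XR_YE=R_{X\cup Y}E$ and
$\sem{R_XE}=\{v\in\sem{E} \mid v \I X\}$.

\begin{definition}[\cite{MU19}]
  The \emph{cuts} $E \to_a (E_l,E_r)$ of a regexp, called refined
  parts-of-derivatives in \cite{MU19}, are generated by the following
  rules, where $i\in\{1,2\}$.
  \begin{gather*}
    a \to_a (1,1) \qquad
    \frac{E_i \to_a (G_l,G_r)}{E_1+E_2 \to_a (G_l,G_r)} \qquad
    \frac{E \to_a (E_l,E_r)}{E^* \to_a ((R_aE)^*E_l,\ E_rE^*)} \\[1ex]
    \frac{E \to_a (E_l,E_r)}{EF \to_a (E_l,\ E_rF)} \qquad
    \frac{F \to_a (F_l,F_r)}{EF \to_a ((R_aE)F_l,\ F_r)}
  \end{gather*}
  The \emph{Antimirov steps} $E \to_a E'$ are generated by
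  \begin{gather*}
    a \to_a 1 \qquad
    \frac{E_i \to_a G}{E_1+E_2 \to_a G} \qquad
    \frac{E \to_a E'}{E^* \to_a (R_aE)^*E'E^*} \\[1ex]
    \frac{E \to_a E'}{EF \to_a E'F} \qquad
    \frac{F \to_a F'}{EF \to_a (R_aE)F'}
  \end{gather*}
  The \emph{Brzozowski derivative} is given by $D_aa=1$, by
  $D_ab=D_a0=D_a1=0$ for $b\ne a$, and by
  \begin{gather*}
    D_a(E+F)=D_aE+D_aF, \qquad D_a(EF)=(D_aE)F+(R_aE)(D_aF), \\
    D_a(E^*)=(R_aE)^*(D_aE)E^*.
  \end{gather*}
  The \emph{Antimirov automaton} of $E$ has the transitions $G \to_a G'$.
  The \emph{Brzozowski automaton} has the transitions $G \mapsto D_aG$.
  In both, the initial state is $E$, the states are the regexps reachable
  from it, and the nullable ones are final.
\end{definition}

We use the same equations for quotienting as \cite{MU19}. Let $\equiv$ be
the least congruence for which concatenation is associative with unit $1$
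and zero $0$, and
\[
  0+0\equiv 0, \qquad 0+1\equiv 1+0\equiv 1+1\equiv 0^*\equiv 1^*\equiv 1,
  \qquad F^*F^*\equiv F^*.
\]
Let $\approx$ be the congruence obtained by adding the semilattice laws
for $0,+$ and the two distributive laws. Both congruences preserve
$\sem{\_}$.

\begin{lemma}\label{lem:letter}
  For any $E$ and $a$,
  \begin{enumerate}
  \item we have $xay\in\sem{E}$ and $x \I a$ iff some cut
    $E\to_a(E_l,E_r)$ has $x\in\sem{E_l}$ and $y\in\sem{E_r}$;
  \item $D_aE \approx \sum\{E' \mid E\to_aE'\}$, and both sides denote
    $\{xy \mid xay\in\sem{E},\ x \I a\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. By induction on $E$. Letters, constants and sums are immediate. For
  $EF$, the displayed $a$ lies in the first or the second factor. So the
  condition says that either $y=y'f$ with $xay'\in\sem{E}$, $x \I a$ and
  $f\in\sem{F}$, or $x=ex'$ with $e\in\sem{R_aE}$, $x'ay\in\sem{F}$ and
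  $x' \I a$. For $E^*$, the $a$ lies in one iteration. So the condition
  says that $x=ex'$ and $y=y'f$ with $e\in\sem{(R_aE)^*}$,
  $x'ay'\in\sem{E}$, $x' \I a$ and $f\in\sem{E^*}$. By the induction
  hypothesis, these are exactly the situations described by the rules.

  2. Compare the definitions clause by clause. Up to $\approx$, the
  regexp $D_aE$ is the sum of the $E'$. Up to associativity and the unit
  laws, the $E'$ are the products $E_lE_r$. Now apply part~1.
\end{proof}

\begin{proposition}\label{prop:correct}
  In both automata, the language accepted from a state $G$ is
  $\sem{G}^I$.
\end{proposition}

\begin{proof}
  We have $av\sim z$ iff $z=xay$ with $x \I a$ and $v\sim xy$, by
  Lemma~\ref{lem:colour} for $u=a$. By Lemma~\ref{lem:letter}(2), the
  statement $av\in\sem{G}^I$ is therefore equivalent to
  $v\in\sem{D_aG}^I$. It is also equivalent to $v\in\sem{G'}^I$ holding
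  for some $G\to_aG'$. Moreover, $\eps\in\sem{G}^I$ iff $G$ is nullable.
  The claim follows by induction on the input word.
\end{proof}

In particular, quotienting by $\equiv$ or $\approx$ merges only states
that accept the same language, so it does not change the language of the
automaton.

\subsection{Finite Quotients for Star-Connected Expressions}

For sets $A,B$ of regexps, let $AB=\{GH \mid G\in A, H\in B\}$, and
define $A+B$ likewise.

\begin{lemma}\label{lem:trivial}
  If $\sem{G}\subseteq\{\eps\}$, then $G\equiv0$ or $G\equiv1$.
\end{lemma}

\begin{proof}
  By induction on $G$. The hypothesis passes to the arguments of a sum or
  a star. In a product, either one factor denotes $\emptyset$, and so is
  $\equiv 0$, or both denote $\{\eps\}$.
\end{proof}

\begin{lemma}\label{lem:chains}
  Every star-connected regexp belongs to a set that is closed under
  restrictions and Antimirov steps and is finite modulo $\equiv$.
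\end{lemma}

\begin{proof}
  By induction on the regexp. For $a$, $0$, $1$, take $\{a,0,1\}$. If $A$
  and $B$ work for $E$ and $F$, then $A\cup B\cup(A+B)\cup AB$ works for
  $E+F$ and $EF$.

  For $E^*$, let $A$ work for $E$, and put $S_X=(R_XE)^*$. A \emph{chain}
  is a product, with any bracketing,
  \[
    S_{X_0}\,H_1\,S_{X_1}\cdots H_n\,S_{X_n}
    \qquad (n \ge 0,\ \ X_0\supseteq\dots\supseteq X_n,\ \ H_i\in A)
  \]
  such that every word of $\sem{H_i}$ is independent of $X_i$ and arises
  from a word of $\sem{E}$ by erasing one or more occurrences of letters
  from $X_{i-1}$. We take the set of all chains. It contains
  $E^*=S_\emptyset$.

  Restricting a chain by $a$ gives a chain with $a$ added to all $X_j$.
  In a step along $a$, one factor takes the step and the factors to its
  left are restricted by $a$, so their sets $X_j$ gain $a$. If the factor
  is $H_i$, one more $a$ is erased from its words, by
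  Lemma~\ref{lem:letter}(2), and $X_{i-1}$ has gained $a$. If the factor
  is $S_{X_i}$, it becomes $S_{X_i\cup\{a\}}HS_{X_i}$ with
  $R_{X_i}E\to_aH$. Here $H\in A$, and the words of $H$ arise from words
  of $\sem{R_{X_i}E}$ by erasing an $a$. In both cases we get a chain.

  Suppose that $X_{i-1}=X_i$ in a chain. Then each word of $\sem{H_i}$ is
  independent of the letters erased to obtain it. As the words of
  $\sem{E}$ are connected, $\sem{H_i}\subseteq\{\eps\}$. By
  Lemma~\ref{lem:trivial}, the chain is $\equiv 0$, or it can be
  shortened using $S_{X_i}1S_{X_i}\equiv S_{X_i}$. So every chain is
  equivalent to $0$ or to a chain with strictly decreasing sets. Such a
  chain has $n\le|\Sigma|$, and there are finitely many of these modulo
  $\equiv$.
\end{proof}

\begin{proposition}\label{prop:quot}
  If $E$ is star-connected, then its Antimirov automaton is finite modulo
  $\equiv$, and its Brzozowski automaton is finite and deterministic
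  modulo $\approx$.
\end{proposition}

\begin{proof}
  The first claim follows from Lemma~\ref{lem:chains}. For the second,
  note that $R_a$ respects $\approx$, since it is a substitution. To see
  that $D_a$ does too, it is then enough to expand $D_a$ on both sides of
  each defining equation. For $0^*\equiv1$ and $1^*\equiv1$, both sides
  give $0$. For $F^*F^*\equiv F^*$, we get
  \[
    D_a(F^*F^*) = D_a(F^*)F^*+(R_aF)^*D_a(F^*)
    \approx D_a(F^*)+D_a(F^*) \approx D_a(F^*).
  \]
  The other equations are semiring laws, and their expansions agree by
  the semiring laws. So the quotient is deterministic. By
  Lemma~\ref{lem:letter}(2) and induction on the input, every Brzozowski
  state is equal modulo $\approx$ to a sum of Antimirov states. There are
  finitely many such sums modulo $\approx$.
\end{proof}

Propositions~\ref{prop:correct} and~\ref{prop:quot} prove
Theorem~\ref{thm:main}(2).

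\section{The Refined Antimirov Automaton}\label{sec:refined}

\subsection{Truncation and Uniform Rank}

\begin{definition}[\cite{MU19}]
  For lists $\Gamma,\Delta$ of regexps and a cut $G\to_a(G_l,G_r)$, the
  \emph{refined Antimirov automaton} has the transition
  \[
    \Gamma,\,G,\,\Delta \;\Rightarrow_a\; R_a\Gamma,\,G_l,\,G_r,\,\Delta,
  \]
  where $R_a$ acts on each entry. The entry $G_l$ may be omitted if it is
  nullable and $\Gamma$ is nonempty. The entry $G_r$ may be omitted if it
  is nullable and $\Delta$ is nonempty. The initial state is the
  one-entry list $E$, which is final if $E$ is nullable. The other final
  states are the lists of two nullable regexps. The \emph{$N$-truncated}
  automaton is the part reachable through lists of length at most $N+1$.
\end{definition}

\begin{proposition}\label{prop:trunc}
  The refined automaton of $E$ accepts exactly $\sem{E}^I$. If $\sem{E}$
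  has uniform rank at most $N$, then so does the $N$-truncated automaton.
\end{proposition}

\begin{proof}
  Let $\sem{\Gamma}$ be the product of the languages of the entries of
  $\Gamma$. Consider a transition along $a$ from $\Gamma,G,\Delta$. A word
  in the language of its target has the form $gxyd$ with
  $g\in\sem{R_a\Gamma}$, $x\in\sem{G_l}$, $y\in\sem{G_r}$ and
  $d\in\sem{\Delta}$, where an omitted entry contributes $\eps$. By
  Lemma~\ref{lem:letter}(1), $agxyd\sim gxayd\in\sem{\Gamma,G,\Delta}$.
  The language of a final state contains $\eps$. Going backwards along an
  accepting run, we see that every accepted word is in $\sem{E}^I$.

  Conversely, let $w\sim z\in\sem{E}$. For a prefix $u$ of $w$, let
  $v_0,\dots,v_n$ be the blue gaps around the $n$ red blocks of $z$. We
  build a run on $w$ whose state after $u$ is a list $G_0,\dots,G_n$ with
  $v_j\in\sem{G_j}$ for all $j$. For $u=\eps$, the list $E$ will do.

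  The next letter $a$ of $w$ occurs in some gap $v_k=xay$. The blue
  occurrences to its left have larger numbers, so they are independent of
  $a$ by Lemma~\ref{lem:colour}(1). Hence $v_j\in\sem{R_aG_j}$ for $j<k$,
  and Lemma~\ref{lem:letter}(1) gives a cut $G_k\to_a(G_l,G_r)$ with
  $x\in\sem{G_l}$ and $y\in\sem{G_r}$. When this $a$ turns red, the gap
  $v_k$ is replaced by the gaps $x,y$, except that $x$ disappears if
  $x=\eps$ and $k>0$, and $y$ disappears if $y=\eps$ and $k<n$. In exactly
  these cases we omit $G_l$ or $G_r$, as the definition allows.

  At the end all gaps are empty. There is one gap if $w=\eps$ and there
  are two otherwise, so the last state is final. If $z$ is a witness for
  uniform rank at most $N$, then $n\le N$ throughout by
  Lemma~\ref{lem:colour}(2), and the run lies in the truncated automaton.
\end{proof}

\subsection{Finiteness without Quotienting}

\begin{proposition}\label{prop:finite}
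  For any $E$ and $N$, the $N$-truncated automaton of $E$ is finite.
\end{proposition}

\begin{proof}
  The states have bounded length. So it suffices to put $E$ in a finite
  set that is closed under restrictions and under taking either part of a
  cut. We use induction on the regexp. For letters, constants, sums and
  products, the sets from the proof of Lemma~\ref{lem:chains} work.

  For $E^*$, let $A$ work for $E$, and put $S=\{G^* \mid G\in A\}$. Take
  the union of $A$ and the five sets in the first column below. It is
  finite and closed under restrictions. The first row is the cut rule for
  star. Each later row follows from earlier ones, because a cut of $GH$
  has the form $(G_l,\,G_rH)$ or $((R_aG)H_l,\,H_r)$.
  \[
    \begin{array}{l|l|l}
      \text{regexp in} & \text{left part in} & \text{right part in}\\ \hline
      S     & SA                      & AS \\
      AS    & A\cup A(SA)             & AS \\
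      SA    & SA                      & A\cup (AS)A \\
      A(SA) & A\cup A(SA)             & A\cup A(SA)\cup (AS)A \\
      (AS)A & A\cup A(SA)\cup (AS)A   & A\cup (AS)A
    \end{array}
  \]
  All parts lie in the union.
\end{proof}

Propositions~\ref{prop:trunc} and~\ref{prop:finite} prove
Theorem~\ref{thm:main}(3).

\section{Related Work}

The closest work is that of Maarand and Uustalu \cite{MU19}, to whom the
automata and the notion of uniform rank are due. Their proof that
star-connected languages have uniform rank is the only earlier one we
know. It already aims at an order of the iterations in which an unread
one never immediately precedes a read one. Our contribution is to obtain
this order for all stars and all prefixes from a single minimal choice,
and to share the same $|\Sigma|$ marks between all levels of nesting.
Their bound is multiplied by about $|\Sigma|$ at each level. The collapse
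of chains in Lemma~\ref{lem:chains}, the invariant in
Proposition~\ref{prop:trunc} and, in essence, the finite set in
Proposition~\ref{prop:finite} come from \cite{MU19}. For these, only the
shorter verifications are ours.

Hashiguchi \cite{Has91} introduced the non-uniform rank, where the witness
may depend on the split. Klunder, Ochma\'nski and Stawikowska
\cite{KOS05} proved it finite for star-connected languages. That a split
cuts at most $|\Sigma|$ connected iterations is a classical observation
behind Ochma\'nski's theorem \cite{Och85}. It is also used in
\cite{MU19}, and Lemma~\ref{lem:mark} is a local form of it.
Lexicographic normal forms of traces go back to Anisimov and Knuth
\cite{AK79} and are central in \cite{Och85}. They minimize over a whole
trace, using an order on letters. We minimize within $\sem{E}$, using the
order of positions in the input word.

Block bounds of a similar linear shape underlie the construction of
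Muscholl and Peled \cite{MP99} for automata all of whose loops are
connected. That hypothesis is more restrictive than ours. If $a \I b$,
the regexp $(a+b)^*$ is star-connected, but every finite automaton for
its language has a loop labelled by a power of $ab$.

\section{Conclusion}

For a star-connected regexp $E$, the lexicographically least witness of
a word never has more than $2|\Sigma||E|+1$ red blocks. Following these
blocks letter by letter gives an accepting run of the refined Antimirov
automaton. Truncating that automaton at $N=2|\Sigma||E|+1$ therefore
yields a finite automaton for the trace closure. The truncation level is
optimal up to a constant factor in the worst case. We have not tried to
optimize the number of states.

\end{document}
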